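\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\supp}{supp}

\title[Restriction and well-approximable numbers: a short proof]{A short proof of the Fraser--Hambrook--Ryou theorem on Fourier restriction and well-approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser, Hambrook and Ryou showed that the Mockenhaupt--Mitsis--Bak--Seeger restriction theorem is sharp on the line, using deterministic measures on the well-approximable numbers. We give a short proof of their full theorem. We construct one Salem measure on the well-approximable numbers as an explicit infinite convolution, and then add up rational affine copies of it. The only outside input is Chebyshev's lower bound for the number of primes.
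\end{abstract}

\maketitle

\section{Introduction}

Write $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$, and let $q'$ be the exponent conjugate to $q$. Suppose that $0<a,b<d$ and that a probability measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{AB}
\mu(B(x,r))\lesssim r^a,\qquad |\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-b/2}.
\end{equation}
The theorem of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi} and Bak--Seeger \cite{BS} states that
\[
\|\widehat{f\mu}\|_{L^p(\R^d)}\lesssim\|f\|_{L^2(\mu)}\qquad\text{for } p\ge p_*=(4d-4a+2b)/b .
\]
Fraser, Hambrook and Ryou \cite{FHR1} proved that $p_*$ is optimal for $d=1$ and $b\le 2a$, using measures on
\[
E(\alpha)=\{x\in\R:\ |x-r/Q|\le |Q|^{-(2+\alpha)}\text{ for infinitely many }(Q,r)\in\Z^2\}.
\]
We prove their result in the following form.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\tau=2+\alpha$. Let $0<a,b\le 2/\tau$ with $b\le 2a$. There are an explicit Borel probability measure $\mu$ and explicit nonnegative functions $f_n$ such that:
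\begin{enumerate}
\item[(i)] $\supp\mu\subset[-\frac12,\frac12]\cap E(\alpha)$;
\item[(ii)] $\mu(I)\lesssim_s|I|^{s}$ for all intervals $I$, whenever $0<s<a$;
\item[(iii)] $|\widehat\mu(\xi)|\lesssim_s(1+|\xi|)^{-s/2}$ for all $\xi\in\R$, whenever $0<s<b$;
\item[(iv)] $\|\widehat{f_n\mu}\|_{L^p(\R)}/\|f_n\|_{L^q(\mu)}\to\infty$, whenever $1\le q\le\infty$ and $0<p<q'(2-2a+b)/b$.
\end{enumerate}
\end{theorem}

The two main theorems of \cite{FHR1} (Theorems 1.7 and 1.8 there) are the following special cases:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & a & b/2 & (2-2a+b)/b\\ \hline
0\le\beta<1 & \frac{2}{2+\alpha} & \frac{1-\beta}{2+\alpha} & \frac{1+\alpha-\beta}{1-\beta}\\
-1<\beta<0 & \frac{2+\beta}{2+\alpha} & \frac{1}{2+\alpha} & 1+\alpha-\beta
\end{array}
\]

\subsection*{Previous proofs}
Hambrook and {\L}aba \cite{HL} and Chen \cite{Ch} proved optimality for $d=1$ and $b\le a$ with random Cantor sets. The proof in \cite{FHR1} starts from Kaufman's measure on $E(\alpha)$ \cite{Ka}, as modified by Papadimitropoulos \cite{Pa}. This measure is a weak limit of products of smooth functions, and arithmetic progressions are inserted into the factors. The argument has three technical parts:
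\begin{itemize}
\item an iterated convolution stability lemma for the Fourier coefficients of the products;
\item a Fourier-analytic transfer of ball estimates from the partial products to the limit;
\item a Chinese remainder estimate for the interference between each progression and the rest of the measure.
\end{itemize}
The same authors extended this scheme to $\R^d$ using number fields \cite{FHR2}. Li and Liu \cite{LL} obtained optimality on the line by a similar Diophantine construction, treating $b\le a$ and $b>a$ separately. They also prove results on dimensions that we do not address. I know of no simpler earlier proof of the theorem of \cite{FHR1}.

\subsection*{What is new}
Our proof needs none of these three parts, no smooth cutoffs, and no case distinction in $\beta$. It rests on two observations.

First, Kaufman's infinite \emph{product} can be replaced by an infinite \emph{convolution}. We use the numbers $\sum_k x_k2^{-k!}$ whose digits $x_k$ are fractions with prime denominator. They are well approximated by their own partial sums. The Fourier transform of the natural measure on them factorises, and both the decay and the ball condition can be read off from two consecutive digits. This reproves the theorems of Kaufman and Papadimitropoulos, with an arbitrarily small loss in the exponents (Sections \ref{digit} and \ref{seed}).

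Second, the progressions need not be built into that measure. Good approximability survives rational affine maps, so we can put small copies of the finished measure along progressions and \emph{add} them. Different progressions lie in different dyadic intervals, so there is no interference to estimate (Section \ref{proof}).

Section \ref{further} records some by-products, including a one-paragraph proof that $p_*$ is optimal in every dimension.

Several ingredients are borrowed. Prime denominators and the counting of prime divisors come from Kaufman \cite{Ka}. Separation of fractions is used for the ball condition in \cite{Pa,FHR1}. Testing on arithmetic progressions is the idea of Hambrook and {\L}aba \cite{HL}, and approximation by partial sums is Liouville's. Infinite convolutions with optimal Fourier decay go back to Salem's random construction \cite{Sa}. Lai, Shi and Xie \cite{LSX} recently gave deterministic ones, which they also estimate through a few adjacent factors. Their digits come from finite fields and the Weil bound, rather than from Diophantine approximation.

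\subsection*{Notation}
$A\lesssim B$ means $A\le CB$, where $C$ may depend on the fixed exponents, and $A\asymp B$ means $A\lesssim B\lesssim A$. The letter $\ell$ always denotes a prime. We use Chebyshev's bound \cite[Theorem 7]{HW}: for $M\ge2$, the number of primes up to $M$ satisfies $\pi(M)\gtrsim M/\log M$.

\section{One digit}\label{digit}

For real $M\ge2$, let $\rho_M$ be the uniform probability measure on the finite set
\[
F_M=\{r/\ell:\ \ell\le M\text{ prime},\ r=1,\dots,\ell-1\}\subset(0,1).
\]

\begin{lemma}\label{one}
For every interval $I$ and every real $t\ne0$, with absolute constants,
\[
\rho_M(I)\lesssim \log^2 M\,\Big(|I|+\frac1{M^2}\Big),\qquad
|\widehat{\rho_M}(t)|\lesssim \log^4(M+|t|)\,\Big(\frac1{|t|}+\frac1M\Big).
\]
\end{lemma}

\begin{proof}
The listed fractions are in lowest terms, hence distinct. So
\[
\#F_M=\sum_{\ell\le M}(\ell-1)\ge 1+2+\dots+\pi(M)\gtrsim M^2/\log^2M .
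\]
They are $M^{-2}$-separated, so $I$ contains at most $M^2|I|+1$ of them. This gives the first bound.

Let $m_\ell$ be a multiple of $\ell$ nearest to $t$. Then $|\sin(\pi t/\ell)|\ge 2|t-m_\ell|/\ell$, and summing a geometric series gives
\[
\Big|\sum_{r=1}^{\ell-1}e^{-2\pi i rt/\ell}\Big|\le\min\Big(\ell,\frac{\ell}{2|t-m_\ell|}\Big)\le\frac{2M}{1+|t-m_\ell|}.
\]
We sum this over $\ell\le M$, grouping the primes by the value of $m_\ell$. The value $0$ occurs at most $M$ times. A value $m\neq0$ can occur only if $|t-m|\le M$, and only for primes dividing $m$. It therefore occurs at most $\log_2|m|\le\log_2(M+|t|)$ times. Hence
\[
\#F_M\,|\widehat{\rho_M}(t)|\le\frac{2M^2}{|t|}+\sum_{\substack{m\in\Z\\|t-m|\le M}}\frac{2M\log_2(M+|t|)}{1+|t-m|}
\lesssim\frac{M^2}{|t|}+M\log^2(M+|t|).
\]
Dividing by $\#F_M$ gives the second bound.
\end{proof}

\section{A Salem measure on the well-approximable numbers}\label{seed}

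Let $W$ be the set of $x\in\R$ for which there are integers $r_k$ and $Q_k\to+\infty$, not necessarily coprime, with
\[
Q_k^{\tau}\,|x-r_k/Q_k|\to0 .
\]
Clearly $\Q\subset W\subset E(\alpha)$. Moreover,
\begin{equation}\label{inv}
uW+v\subset W\qquad(u,v\in\Q),
\end{equation}
because the map $x\mapsto ux+v$ multiplies the errors by $|u|$ and the denominators by a fixed integer.

\begin{proposition}\label{salem}
There is an explicit probability measure $\sigma$ on a compact set $K\subset W\cap[0,1]$ such that, for every $0<s<2/\tau$, all intervals $I$ and all $\xi\in\R$,
\[
\sigma(I)\lesssim_s|I|^s,\qquad|\widehat\sigma(\xi)|\lesssim_s(1+|\xi|)^{-s/2}.
\]
\end{proposition}

\begin{proof}
For $k\ge k_0:=\lceil4\tau\rceil$, put
\[
L_k=2^{k!},\qquad M_k=L_{k+1}^{1/\tau}L_k^{-3}.
\]
Since $L_{k+1}=L_k^{k+1}$ and $\tau>2$, we have
\begin{equation}\label{par}
M_k\ge L_k\ge2,\qquad M_k^2\le L_{k+1}/L_k,\qquad M_k=L_{k+1}^{1/\tau-3/(k+1)}.
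\end{equation}
Let $K\subset[0,1]$ be the image of the compact space $\prod_{k\ge k_0}F_{M_k}$ under the continuous map
\[
(x_k)\longmapsto x=\sum_{k\ge k_0}\frac{x_k}{L_k}.
\]
Let $\sigma$ be the image of the product measure $\prod_{k\ge k_0}\rho_{M_k}$ under the same map. Then
\begin{equation}\label{prod}
\widehat\sigma(\xi)=\prod_{k\ge k_0}\widehat{\rho_{M_k}}(\xi/L_k),
\end{equation}
and every factor has modulus at most $1$.

\smallskip
\emph{Approximation.} Let $x\in K$, and let $\ell_j$ be the denominator of the digit $x_j$. The partial sum $\sum_{j\le k}x_j/L_j$ has the form $r_k/Q_k$ with $Q_k=L_k\ell_{k_0}\cdots\ell_k$. Since $\ell_j\le M_j\le L_{j+1}/L_j$, we have $\ell_{k_0}\cdots\ell_{k-1}\le L_k$. Thus
\[
L_k\le Q_k\le L_k^2M_k=L_{k+1}^{1/\tau}/L_k,\qquad 0<x-r_k/Q_k\le2/L_{k+1}.
\]
So $Q_k^\tau|x-r_k/Q_k|\le2L_k^{-\tau}\to0$, and $x\in W$.

\smallskip
\emph{Choice of scale.} Put $R=|\xi|$ for the Fourier bound and $R=1/|I|$ for the ball bound. Both bounds are trivial for bounded $R$, so let $R$ be large, and choose $k>k_0$ with $L_k\le R<L_{k+1}$. Every logarithm that comes from Lemma \ref{one} below is at most
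\[
\Lambda:=\log(2L_{k+1})\lesssim(\log L_k)^2\le(\log R)^2 .
\]
Fix $\theta$ with $s/2<\theta<1/\tau$. By \eqref{par}, $M_{k-1}\ge L_k^\theta$ and $M_k\ge L_{k+1}^\theta$ once $R$ is large. Since $L_k/R\le1$ and $2\theta<1$, it follows that
\begin{equation}\label{key}
\frac1{M_{k-1}^{j}}\Big(\frac{L_k}{R}+\frac1{M_k^{j}}\Big)
\le L_k^{-j\theta}\Big(\frac{L_k}R\Big)^{j\theta}+L_{k+1}^{-j\theta}\le2R^{-j\theta}\qquad(j=1,2).
\end{equation}

\smallskip
\emph{Fourier decay.} Keep only the factors $k-1$ and $k$ in \eqref{prod}. By Lemma \ref{one},
\[
|\widehat\sigma(\xi)|\lesssim\Lambda^8\Big(\frac{L_{k-1}}R+\frac1{M_{k-1}}\Big)\Big(\frac{L_k}R+\frac1{M_k}\Big).
\]
By \eqref{par}, $L_{k-1}/R\le L_{k-1}/L_k\le1/M_{k-1}$. So \eqref{key} with $j=1$ gives $|\widehat\sigma(\xi)|\lesssim\Lambda^8R^{-\theta}\lesssim R^{-s/2}$.

\smallskip
\emph{Ball condition.} Fix all digits except $x_{k-1}$ and $x_k$. The condition $x\in I$ then says that $x_{k-1}/L_{k-1}+x_k/L_k$ lies in a fixed interval of length $1/R\le1/L_k$. Since $0<x_k<1$, this confines $x_{k-1}$ to an interval of length $2L_{k-1}/L_k\le2M_{k-1}^{-2}$. For each value of $x_{k-1}$, it confines $x_k$ to an interval of length $L_k/R$. By Fubini's theorem, Lemma \ref{one}, and \eqref{key} with $j=2$,
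\[
\sigma(I)\lesssim\frac{\Lambda^4}{M_{k-1}^2}\Big(\frac{L_k}R+\frac1{M_k^2}\Big)\lesssim\Lambda^4R^{-2\theta}\lesssim R^{-s}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We construct $\mu$ with support in $W\cap[0,1]$. Translating $\mu$ and the $f_n$ by $-\frac12$ then gives (i), by \eqref{inv}, and does not affect (ii)--(iv).

For $n\ge1$, put
\[
w_n=2^{-n},\qquad h_n=2^{-\lfloor 2an/b\rfloor},\qquad\delta_n=2^{-\lceil2n/b\rceil},\qquad N_n=w_n/h_n .
\]
Since $b\le2a$ and $a<1$, the number $N_n$ is a positive integer and $\delta_n<h_n$. Also
\begin{equation}\label{sizes}
w_n\asymp\delta_n^{b/2},\qquad h_n\asymp\delta_n^a .
\end{equation}
Cut $J_n=[w_n,2w_n)$ into the \emph{cells} $[jh_n,(j+1)h_n)$, where $N_n\le j<2N_n$. As $n$ varies, the cells partition $(0,1)$. In each cell we put a copy of $\sigma$, scaled by $\delta_n$, whose mass is the length of the cell. That is, let $\sigma_{n,j}$ be the image of $\sigma$ under $y\mapsto jh_n+\delta_ny$, and define
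\[
\mu_n=h_n\sum_{j=N_n}^{2N_n-1}\sigma_{n,j},\qquad\mu=\sum_{n\ge1}\mu_n,\qquad f_n=\mathbf 1_{J_n}.
\]
Then $f_n\mu=\mu_n$ has mass $w_n$, and $\mu$ is a probability measure.

\subsection*{(i) Support}
The compact sets $jh_n+\delta_nK$ accumulate only at $0$. Their union together with $0$ is therefore closed, and so it contains $\supp\mu$. It lies in $W$, by \eqref{inv} and because $0\in W$.

\subsection*{(ii) Ball condition}
Let $0<s<a$. We may assume $|I|\le1$. The cells contained in $I$ have total mass at most $|I|\le|I|^s$. At most two other cells meet $I$. By Proposition \ref{salem} and \eqref{sizes}, each of them contributes
\[
h_n\sigma_{n,j}(I)\lesssim\delta_n^a\,(|I|/\delta_n)^s\le|I|^s .
\]

\subsection*{(iii) Fourier decay}
Let $0<s<b$. We may assume $|\xi|\ge1$. By the triangle inequality, Proposition \ref{salem} and \eqref{sizes},
\[
|\widehat\mu(\xi)|\le\sum_{n\ge1}w_n|\widehat\sigma(\delta_n\xi)|\lesssim|\xi|^{-s/2}\sum_{n\ge1}\delta_n^{(b-s)/2}\lesssim|\xi|^{-s/2}.
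\]

\subsection*{(iv) Failure of the extension estimate}
With $\{\cdot\}$ denoting the fractional part, let
\[
G_n=\Big\{\xi:\ 0\le\xi\le\frac1{12\delta_n},\ \ \{h_n\xi\}\le\frac1{24N_n}\Big\}.
\]
The second condition selects the initial proportion $1/(24N_n)$ of each period $[m/h_n,(m+1)/h_n)$. It thus selects at least that proportion of any interval $[0,T]$, and so $|G_n|\ge1/(288N_n\delta_n)$.

Let $\xi\in G_n$, and let $x=jh_n+\delta_ny\in\supp\mu_n$, where $j<2N_n$ and $0\le y\le1$. Modulo $1$, the number $\xi x$ equals $j\{h_n\xi\}+\delta_n\xi y$, which lies in $[0,\frac16]$. Hence
\[
|\widehat{f_n\mu}(\xi)|\ge\int\cos(2\pi\xi x)\,d\mu_n(x)\ge\frac{w_n}2\qquad(\xi\in G_n).
\]
Since $\|f_n\|_{L^q(\mu)}=w_n^{1/q}$, and $N_n\delta_n\asymp\delta_n^{1-a+b/2}$ by \eqref{sizes}, we obtain
\[
\frac{\|\widehat{f_n\mu}\|_{L^p(\R)}}{\|f_n\|_{L^q(\mu)}}\gtrsim w_n^{1/q'}(N_n\delta_n)^{-1/p}\asymp\delta_n^{\frac b{2q'}-\frac{2-2a+b}{2p}} .
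\]
The exponent is negative exactly when $p<q'(2-2a+b)/b$, and $\delta_n\to0$. This completes the proof of Theorem \ref{main}.\qed

\section{By-products}\label{further}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Exact exponents}\label{exact}
If $a<2/\tau$, the proof of (ii) works unchanged with $s=a$. If $b<2/\tau$, then (iii) holds with exponent exactly $b/2$. To see this, apply Proposition \ref{salem} with some $s\in(b,2/\tau)$. The $\delta_n$ are distinct powers of $2$, so for $|\xi|\ge1$,
\[
|\widehat\mu(\xi)|\lesssim\sum_{\delta_n|\xi|\le1}\delta_n^{b/2}+|\xi|^{-s/2}\sum_{\delta_n|\xi|>1}\delta_n^{(b-s)/2}\lesssim|\xi|^{-b/2}.
\]
Now let $0<a,b<1$ with $b\le2a$, and take $\alpha>0$ so small that $\max(a,b)<2/\tau$. We obtain a single measure on $E(\alpha)$ that satisfies \eqref{AB} with no loss, and whose $L^2(\mu)\to L^p$ extension estimate fails for every $p<p_*$.

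\subsection{Smooth test functions and irrational support}
The support of $\mu_n$ is at positive distance from that of $\mu-\mu_n$, so $f_n$ can be taken smooth.

The support of our measure contains the rational point $-\frac12$. This point lies in $E(\alpha)$ by definition, but it can also be avoided. Every $x\in K$ is irrational, since $0<Q_kx-r_k\to0$. Choose a rational translate $z$ of a point of $K$ in the interval $(-\frac12,-\frac12+h_1-\delta_1)$, and choose rationals $t_n$ in that interval decreasing to $z$. Translate $\mu_n$ and $f_n$ by $t_n$ instead of $-\frac12$. The intervals $J_n+t_n$ are disjoint and accumulate only at $z$. So the support consists of irrational points of $W\cap[-\frac12,\frac12]$, and the proofs of (ii)--(iv) are unchanged.

\subsection{Optimality of $p_*$ in all dimensions}
Let $0<a,b<d$ with $b\le2a$, and let $\sigma$ now be a probability measure with a smooth density supported in $[0,1]^d$. Keep $w_n$, $h_n$ and $N_n$ as above, and put $\delta_n=2^{-\lceil2dn/b\rceil}$. Then
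\[
\delta_n<h_n,\qquad w_n^d\asymp\delta_n^{b/2},\qquad h_n^d\asymp\delta_n^a .
\]
Cut $J_n^d$ into dyadic cells of side $h_n$. At the lower corner of each cell put a copy of $\sigma$, scaled by $\delta_n$, with mass $h_n^d$. Let $\mu$ be the sum of all the copies. Consider a dyadic cube $D$ of side $r\le1$. If $D$ lies in a cell, then $\mu(D)\lesssim h_n^d(r/\delta_n)^a\lesssim r^a$. Otherwise $D$ contains every cell it meets, and $\mu(D)\le r^d\le r^a$. The computation in \S\ref{exact}, with any $s>b$, gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-b/2}$. So after normalisation $\mu$ satisfies \eqref{AB}. Finally, define $G_n$ with $12d$ and $24d$ in place of $12$ and $24$, and let $f_n=\mathbf 1_{J_n^d}$. As in (iv), $|\widehat{f_n\mu}|\gtrsim w_n^d$ on $G_n^d$, so
\[
\frac{\|\widehat{f_n\mu}\|_{L^p(\R^d)}}{\|f_n\|_{L^2(\mu)}}\gtrsim w_n^{d/2}(N_n\delta_n)^{-d/p}\asymp\delta_n^{\frac b4-\frac{2d-2a+b}{2p}}\to\infty\qquad(p<p_*).
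\]

This recovers the optimality of $p_*$ in $\R^d$, first proved in full in \cite{FHR2}. The measure in this subsection is absolutely continuous, so it does not give the further conclusion of \cite{FHR2} that the example can be supported on a number-field analogue of $E(\alpha)$.

\end{document}
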